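\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{dfn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{exms}[subsection]{Examples}
\newtheorem{rmk}[subsection]{Remark}

\def\LL{\mathcal{L}}
\def\II{\mathcal{I}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\op{\mathrm{op}}
\def\Coend{\mathrm{Coend}}
\def\Conf{\mathrm{Conf}}
\def\Rel{\mathrm{Rel}}
\def\uHom{\underline{\mathrm{Hom}}}
\def\sg{\sigma}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The lattice path operad and little cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

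\begin{abstract}We give a short proof that condensation turns the $m$-th filtration stage of the lattice path operad into an $E_m$-operad. Lattice paths are compared directly with little cubes, through an incidence relation; the complete graph operad is not used. The reductivity hypothesis in the theorem of Batanin and Berger needs an amendment: we show by an example that the theorem fails as printed, and prove it with base change taken before realization instead of after.\end{abstract}

\maketitle

\section*{Introduction}

Many actions of $E_m$-operads, among them the one on Hochschild cochains predicted by Deligne, arise by totalizing a cosimplicial object with some combinatorial structure. McClure and Smith \cite{MS} identified this structure in topological spaces. Batanin and Berger \cite{BB} recast it as an action of a coloured operad in sets, the $m$-th filtration stage $\LL_m$ of the \emph{lattice path operad} $\LL$. To a standard system of simplices $\delta$ in a monoidal model category $\EE$ they attach a single-coloured operad $\Coend_{\LL_m}(\delta)$, the \emph{condensation} of $\LL_m$. Their main theorem \cite[Theorem 3.8]{BB} asserts that this is an $E_m$-operad whenever $\LL$ is \emph{strongly $\delta$-reductive}.

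The proofs known to us, including the streamlined topological one of Beuckelmann and Moerdijk \cite{BeM}, pass through Berger's complete graph operad \cite{Be}. They rely on the theorem that its filtration stages are $E_m$-operads, which is proved by way of the extended complete graph operad of \cite{BFV}. Comparing the two graph operads is a delicate combinatorial matter, settled in \cite{BeM} and again by Schlichtkrull \cite{Sch}.

We show that both graph operads can be bypassed, along with the cellulations and homotopy colimits indexed by them. We say when a lattice path is \emph{incident} to a configuration of little $m$-cubes, or of points of $\RR^m$, and check three facts:
\begin{itemize}
\item[(i)]incidence with little cubes is preserved by operad substitution;
\item[(ii)]the configurations incident to a given path of $\LL_m$ form a contractible space;
\item[(iii)]the paths incident to a given configuration of points form a weakly contractible multisimplicial set.
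\end{itemize}
By (i), the incident pairs form a coloured operad which projects both to $\LL_m$ and to the little cubes operad. By (ii) and (iii), the two projections are weak equivalences, and it remains to condense them. Apart from generalities on simplicial sets and model categories, we use only that little cubes may be replaced by their centres.\vspace{1ex}

One point must be stated plainly: \emph{Theorem 3.8 of \cite{BB} is false as printed}, for $m=1$ and $m=2$, so its hypothesis has to be changed. Strong reductivity requires a certain weak equivalence to be stable under pullback in $\EE$. The proof in \cite{BB} applies this to pullbacks of sets of lattice paths, formed before realization, and realization need not preserve them. We require instead stability under the pullbacks formed before realization, and call $\LL$ \emph{fibrewise $\delta$-reductive} in that case. Under this hypothesis we obtain the full conclusion, for every $m$, $\EE$ and $\delta$. The printed hypothesis implies ours whenever realization preserves the pullbacks in question. We also verify ours directly for topological spaces and for chain complexes, so the applications of the theorem in \cite{BB} are unaffected.\vspace{1ex}

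The text is arranged as follows.\vspace{1ex}

Section \ref{cond} recalls condensation, in a form which allows additional unary operations.

Section \ref{incidence} introduces the incidence operad and shows that its projections are weak equivalences. The sources of the individual arguments are listed in (\ref{sources}).

Section \ref{condlattice} deduces the main result, Theorem \ref{main}, and then verifies its hypothesis in the standard cases.

Section \ref{counter} contains the counterexample. The proof of Theorem \ref{main} does not depend on it.

\section{\label{cond}Condensation over the simplex category}

\subsection{Multisimplicial sets}\label{multi}An $r$-simplicial set is a presheaf on $\Delta^r$; we regard it as constant in any further variables. A map of such is a \emph{weak equivalence} if its diagonal is one. We shall often use the \emph{realization lemma} \cite[IV.1]{GJ}: if a map is a weak equivalence in some of the variables, for each fixed value of the others, then it is a weak equivalence.

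\subsection{Standard systems of simplices}\label{sss}Throughout, $(\EE,\otimes,I)$ is a symmetric monoidal model category \cite{Ho}, and sets are viewed in $\EE$ as coproducts of copies of $I$. We fix a \emph{standard system of simplices} \cite[A.6]{BM}, that is, a cosimplicial object $\delta$ of $\EE$ such that
\begin{itemize}
\item[(i)]$\delta$ is Reedy cofibrant;
\item[(ii)]$\delta^0=I$, and all structure maps $\delta^p\to\delta^q$ are weak equivalences;
\item[(iii)]the functor $-\otimes_\Delta\delta:\EE^{\Delta^\op}\to\EE$ is lax symmetric monoidal, with the identity as unit constraint, and its monoidal structure maps are weak equivalences on Reedy cofibrant objects.
\end{itemize}
The \emph{realization} of an $r$-simplicial set $Y$ is the coend
$$|Y|=Y\otimes_{\Delta^r}(\delta\otimes\cdots\otimes\delta).$$
Since $[0]$ is terminal in $\Delta$, the colimit of $\delta$ is $I$, and constant variables do not affect $|Y|$. On simplicial sets, realization is a lax symmetric monoidal left Quillen functor \cite[A.13]{BM}. As in \cite{BB}, an \emph{$E_m$-operad in $\EE$} is an operad joined by a zigzag of aritywise weak equivalences to the realization of a simplicial $E_m$-operad.

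\begin{lem}\label{real}Realization takes weak equivalences of $r$-simplicial sets to weak equivalences in $\EE$.\end{lem}

\begin{proof}For $r=1$ this holds because all simplicial sets are cofibrant. In general, (\ref{sss}iii) provides weak equivalences $\delta^{n_1}\otimes\cdots\otimes\delta^{n_r}\to|\Delta[n_1]\times\cdots\times\Delta[n_r]|$, which extend by colimits to a natural map $|Y|\to|\diag Y|$. Both functors preserve colimits and take monomorphisms to cofibrations, the first one by (\ref{sss}i) and the pushout-product axiom. The map is a weak equivalence for representable $Y$, hence for all $Y$ by induction on skeleta and the cube lemma \cite[5.2.6]{Ho}.\end{proof}

\subsection{Condensation}\label{condensation}For a cosimplicial object $X$ of $\EE$, let $\Tot X=\uHom_\Delta(\delta,X)$ be the $\EE$-valued hom. This functor preserves limits, and takes the constant object with value $Z$ to $Z$. Applying it to the map from $X$ to the constant object $X^0$ gives a natural map
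$$\eps:\Tot X\to X^0.$$

An \emph{operad under $\Delta$} is an $\NN$-coloured operad $\OO$ in $\EE$ together with a functor from $\Delta$ to its category of unary operations which is the identity on objects. For cosimplicial objects $X_1,\dots,X_k$ we put
$$\OO\langle X_1,\dots,X_k\rangle^n=\OO(-,\dots,-;n)\otimes_{\Delta^k}(X_1\otimes\cdots\otimes X_k),$$
an $\EE$-functor of the $X_i$, and define
$$\xi_k(\OO)=\OO\langle\delta,\dots,\delta\rangle,\qquad\Coend_\OO(\delta)(k)=\Tot\xi_k(\OO).$$
These objects form an operad, which is functorial in $\OO$. Its unit $\delta\to\OO\langle\delta\rangle$ comes from the units of $\OO$. Its substitution is the internal version of the rule taking $(f;g_1,\dots,g_k)$ to
$$\delta\xrightarrow{f}\OO\langle\delta,\dots,\delta\rangle\xrightarrow{\OO\langle g_1,\dots,g_k\rangle}\OO\langle\xi_{l_1}(\OO),\dots,\xi_{l_k}(\OO)\rangle\longrightarrow\xi_{l_1+\cdots+l_k}(\OO),$$
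where the last map is substitution in $\OO$. Each operad axiom follows from the same axiom for $\OO$, cf.\ \cite{DS,MS}. If $\Delta$ is the whole category of unary operations, as it is for $\LL_m$, this is the \emph{$\delta$-condensation} of \cite[1.9]{BB}.

An operad under $\Delta$ in simplicial sets yields one in $\EE$ by realization, and we use the same symbol for both. Then $\xi_k(\OO)^n$ is the realization of the $(k+1)$-simplicial set $\OO(-,\dots,-;n)$, which we abbreviate to $\OO(\underline{k};n)$.

\subsection{Constant operads}\label{constant}A single-coloured simplicial operad $\PP$ becomes an operad under $\Delta$ if we put $\PP(n_1,\dots,n_k;n)=\PP(k)$ and send all of $\Delta$ to the unit. As the colimit of a cosimplicial object $X$ is $X^0$, the object $\PP\langle X_1,\dots,X_k\rangle$ is constant with value $|\PP(k)|\otimes X_1^0\otimes\cdots\otimes X_k^0$. Hence $\Coend_\PP(\delta)=|\PP|$ as operads.

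\section{\label{incidence}The incidence operad}

\subsection{Lattice paths}\label{words}We use the description of $\LL$ by words \cite[2.2]{BB}. An element of $\LL(n_1,\dots,n_k;n)$ is a word in the letters $1,\dots,k$, with $n_i+1$ occurrences of $i$, cut by $n$ bars into $n+1$ possibly empty segments. To form $x\circ_sy$, one replaces the successive occurrences of $s$ in $x$ by the successive segments of $y$ and renumbers the letters. The symmetric groups permute the letters, and the unary operations form the category $\Delta$. In the $i$-th variable of $\LL(\underline{k};n)$, a face deletes an occurrence of $i$ and a degeneracy doubles one. The map $[n]\to[0]$ erases the bars.

For $i\neq j$, let $x_{ij}=x_{ji}$ be what remains of $x$ after erasing the bars and all letters other than $i$ and $j$. Let $c_{ij}(x)\geq1$ be the number of changes of letter in $x_{ij}$. The suboperad $\LL_m$ is defined by the conditions $c_{ij}(x)\leq m$.

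Write $W_r(i,j)$ for the set of words
$$i^{e_0}j^{e_1}i^{e_2}j^{e_3}\cdots\qquad(r+1\text{ factors, all exponents}\geq0).$$
This set is stable under deleting or repeating letters, and under prefixing the letter $i$. Moreover, $W_{r+1}(i,j)$ contains both $W_r(i,j)$ and $W_r(j,i)$.

\subsection{Configurations}\label{config}Fix $m\geq0$. Let $\CC_m$ be the little $m$-cubes operad, and let $\Conf(k)$ be the space of $k$-tuples of distinct points of $\RR^m$. For $1\leq r\leq m$ and little cubes $a,b$, write $a<_rb$ if the $r$-th coordinate interval of $a$ ends no later than that of $b$ begins. For points, $a<_rb$ means that $a$ has the smaller $r$-th coordinate. Two cubes have disjoint interiors, and two points are distinct, exactly when they are comparable for some $<_r$. Taking centres preserves the relations $<_r$ and is a homotopy equivalence $\CC_m(k)\to\Conf(k)$, see \cite[Theorem 4.8]{Ma}.

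\begin{dfn}\label{incident}A lattice path $x$ in $k$ letters and a configuration $a=(a_1,\dots,a_k)$ of cubes or of points are \emph{incident} if each pair of distinct letters can be written as $\{i,j\}$ in such a way that, for some $r\in\{1,\dots,m\}$,
$$a_i<_ra_j\quad\text{and}\quad x_{ij}\in W_r(i,j).$$
We call $(i,j,r)$ a \emph{witness} for the pair. The spaces of configurations incident to $x$ are denoted $F(x)\subset\CC_m(k)$ and $U(x)\subset\Conf(k)$, and we put
$$\II_m(n_1,\dots,n_k;n)=\coprod_{x\in\LL_m(n_1,\dots,n_k;n)}\Sing F(x).$$\end{dfn}

Note that incidence forces $x$ to lie in $\LL_m$, and that $F(x)$ and $U(x)$ can only grow when a face or degeneracy is applied to $x$.

\begin{lem}\label{operad}$\II_m$ is a suboperad of $\LL_m\times\Sing\CC_m$, and the projections
$$\LL_m\longleftarrow\II_m\longrightarrow\Sing\CC_m$$
are maps of simplicial operads under $\Delta$.\end{lem}

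\begin{proof}Incidence is invariant under permutation of the letters and is an empty condition in arity one. In particular $\II_m$ contains the pairs $(\phi,\mathrm{id})$ for $\phi$ in $\Delta$. Let $(x,a)$ and $(y,b)$ be incident pairs, and consider two letters of $(x\circ_sy,a\circ_sb)$, under their old names. If both come from $x$, or both from $y$, then their two-letter word and the relations $<_r$ between their cubes are unchanged. If $i$ comes from $y$ and $j$ from $x$, then their word arises from $x_{sj}$ by replacing each $s$ with a possibly empty power of $i$, and the cube of $i$ lies inside $a_s$. So a witness for $\{s,j\}$ gives one for $\{i,j\}$.\end{proof}

\begin{lem}\label{spaces}For $x$ in $\LL_m$, the spaces $F(x)$ and $U(x)$ are contractible.\end{lem}

\begin{proof}The same argument serves for both. Number the letters in the order of their first occurrence in $x$. For $i<j$ and $c=c_{ij}(x)$, the pair $\{i,j\}$ has a witness if and only if
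$$a_i<_ta_j\text{ for some }t\geq c,\quad\text{or}\quad a_j<_ta_i\text{ for some }t>c.$$
Choose a configuration $e$ with $e_1<_r\cdots<_re_k$ for every $r$; it is incident to $x$. Deform an arbitrary incident configuration $a$ to $e$ in $m$ steps, where step $r$ moves the $r$-th coordinates (or coordinate intervals) linearly to those of $e$.

We check that the pair $i<j$ keeps a witness during step $r$. If $c<r$, then $a_i<_ca_j$ holds since the end of step $c$. If $c\geq r$, a witness in a direction $t>r$ is not affected. The only other possibility is that $c=r$ and $a_i<_ra_j$, and this is a convex condition satisfied by $e$. Witnesses also keep the cubes or points apart, so the deformation stays within $F(x)$ or $U(x)$.\end{proof}

\begin{lem}\label{paths}For $p\in\Conf(k)$, the $k$-simplicial subset $D(p)\subset\LL_m(\underline{k};0)$ of paths incident to $p$ is weakly contractible.\end{lem}

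\begin{proof}For $k=0$ it is a point. Otherwise, let $p_i$ be the least point of $p$ in the lexicographic order which compares last coordinates first. For $j\neq i$, let $r_j$ be the last direction in which $p_i$ and $p_j$ differ, so that $p_i<_{r_j}p_j$. A witness for $\{i,j\}$ is either $(i,j,t)$ with $t\leq r_j$, or $(j,i,t)$ with $t<r_j$. Hence a witness exists if and only if $x_{ij}\in W_{r_j}(i,j)$.

It follows that prefixing the letter $i$ maps $D(p)$ to itself. It also maps $D(p')$ to $D(p)$, where $p'$ is $p$ without $p_i$, because $ij\cdots j\in W_{r_j}(i,j)$. Fix all variables but the $i$-th. Erasing all occurrences of $i$ is then an augmentation $D(p)\to D(p')$ of a simplicial set, for which prefixing $i$ is an extra degeneracy. So $D(p)\to D(p')$ is a weak equivalence by (\ref{multi}), and we conclude by induction on $k$.\end{proof}

\subsection{Faces}\label{faces}The hyperplanes of $(\RR^m)^k$ on which two of the $k$ points share a coordinate cut this space into finitely many convex \emph{faces}. Two tuples lie in the same face if they satisfy the same relations $<_r$. Write $f\leq g$ if every relation which holds on $f$ holds on $g$. A union of faces is open exactly when its set of faces is upward closed; $\Conf(k)$ and $U(x)$ are of this kind.

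For an open union of faces $V$, let $N(V)$ be the nerve of the poset of its faces. Choose once and for all a point in each face. The points chosen along a chain $f_0\leq\cdots\leq f_q$ span an affine simplex inside $f_0\cup\dots\cup f_q$. This defines a map $N(V)\to\Sing V$, natural in $V$.

\begin{lem}\label{nerve}The map $N(V)\to\Sing V$ is a weak equivalence.\end{lem}

\begin{proof}We use induction on the number of faces, the empty case being trivial. Let $f$ be a minimal face of $V$, and let $S\subset V$ be the union of the faces $\geq f$. It is defined by strict linear inequalities, hence is open and convex. If $V=S$, both sides are contractible. Otherwise $S$, $V\setminus f$ and their intersection are open unions of fewer faces. Now $N(V)$ is the pushout of the nerves of these three sets along inclusions, and $\Sing V$ is the homotopy pushout of their singular complexes, by excision.\end{proof}

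\begin{prp}\label{projections}For each $k\geq0$, the projections
$$\LL_m(\underline{k};0)\longleftarrow\II_m(\underline{k};0)\longrightarrow\Sing\CC_m(k)$$
are weak equivalences of $(k+1)$-simplicial sets.\end{prp}

\begin{proof}For the left one, fix the first $k$ variables and apply Lemma \ref{spaces}. The right one is the first column of the commutative diagram of $(k+1)$-simplicial sets
$$\begin{CD}
\coprod_x\Sing F(x)@>>>\coprod_x\Sing U(x)@<<<\coprod_xN(U(x))\\
@VVV@VVV@VVV\\
\Sing\CC_m(k)@>>>\Sing\Conf(k)@<<<N(\Conf(k)),
\end{CD}$$
where $x$ runs through $\LL_m(\underline{k};0)$ and the left horizontal maps take centres. All horizontal maps are weak equivalences, by (\ref{config}), (\ref{spaces}), (\ref{nerve}) and the realization lemma. In the last column, fix the last variable. The fibre over a chain $f_0\leq\cdots\leq f_q$ consists of the $x$ with $f_0\subset U(x)$, so it is $D(p)$ for any $p\in f_0$. By Lemma \ref{paths} the last column is a weak equivalence, and therefore so is the first.\end{proof}

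\begin{rmk}\label{sources}Most ingredients of this section have ancestors. Up to the order of the coordinate directions, the spaces $F(x)$ are among Berger's cells of little cubes, and Lemma \ref{spaces} is a version of the contraction of these cells \cite{Be,BFSV}. The prefixing argument of Lemma \ref{paths} adapts McClure and Smith's contraction of their cells \cite[Lemma 14.8]{MS}. Beuckelmann and Moerdijk \cite{BeM} pass from cubes to centres in order to obtain linearly ordered graphs. They also use operads of related pairs, as do De Leger and Grego \cite{DG}. Lemma \ref{nerve} is classical for hyperplane arrangements, cf.\ \cite{Sa}, and comparing the two sides of a relation through its fibres goes back to Dowker \cite{Do}. What we add is that relating words to configurations directly makes these contractions suffice, so that no graph operad has to be analysed.\end{rmk}

\section{\label{condlattice}Condensation and base change}

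\subsection{Base change}\label{basechange}Put $A=\LL(\underline{k};0)$. For a $(k+1)$-simplicial set $B$ with a map to $A$, define
$$B^n=B\times_A\LL(\underline{k};n).$$
An element of $B^n$ is an element of $B$ together with a way of inserting $n$ bars into its word. We obtain a cosimplicial object $B^\bullet$ with $B^0=B$, and $|A^\bullet|=\xi_k(\LL)$.

In \cite[Definition 3.7]{BB}, $\LL$ is called \emph{strongly $\delta$-reductive} if, for all $k$ and $n$, every pullback in $\EE$ of the maps $|A^n|\to|A|$ and $\eps:\Tot|A^\bullet|\to|A|$ is a weak equivalence. We take the pullback first and realize afterwards.

\begin{dfn}\label{fibrewise}We call $\LL$ \emph{fibrewise $\delta$-reductive} if $\eps:\Tot|B^\bullet|\to|B|$ is a weak equivalence for every $k\geq0$ and every $(k+1)$-simplicial set $B$ over $A$.\end{dfn}

\begin{thm}\label{main}Suppose that $\LL$ is fibrewise $\delta$-reductive. Then, for every $m\geq0$, the projections of the incidence operad induce weak equivalences of operads
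$$\Coend_{\LL_m}(\delta)\overset{\sim}{\longleftarrow}\Coend_{\II_m}(\delta)\overset{\sim}{\longrightarrow}|\Sing\CC_m|.$$
In particular, $\Coend_{\LL_m}(\delta)$ is an $E_m$-operad in $\EE$.\end{thm}

\begin{proof}The two maps of operads are given by (\ref{operad}), (\ref{condensation}) and (\ref{constant}). In arity $k$, the naturality of $\eps$ yields a commutative diagram
$$\begin{CD}
\Coend_{\LL_m}(\delta)(k)@<<<\Coend_{\II_m}(\delta)(k)@>>>|\Sing\CC_m(k)|\\
@V{\eps}VV@V{\eps}VV@|\\
|\LL_m(\underline{k};0)|@<<<|\II_m(\underline{k};0)|@>>>|\Sing\CC_m(k)|.
\end{CD}$$
The lower maps are weak equivalences by Proposition \ref{projections} and Lemma \ref{real}. Neither complexity nor incidence depends on the bars. Hence, for $\OO=\LL_m$ and $\OO=\II_m$, we have $\OO(\underline{k};n)=B^n$ with $B=\OO(\underline{k};0)$. The vertical maps are therefore weak equivalences by hypothesis, and so are the upper maps.\end{proof}

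\begin{rmk}The zigzags are compatible with the inclusions from $m$ to $m+1$. Proposition \ref{projections} passes to the union over all $m$, so the same proof shows that $\Coend_\LL(\delta)$ is an $E_\infty$-operad.

For given $m$ and $k$, the hypothesis is used for only two objects $B$. The diagram shows conversely that these two instances hold whenever both upper maps are weak equivalences. We do not know whether a hypothesis on $\LL_m$ alone, of the kind made in \cite[Theorem 4.10]{Q} for a relative version of $\LL$, is sufficient in general.\end{rmk}

It remains to see when the hypothesis holds. The next lemma is McClure and Smith's splitting \cite[Proposition 12.7]{MS}, over an arbitrary base. We write $\|\!-\!\|$ for geometric realization and $\Delta_n$ for the topological $n$-simplex.

\begin{lem}\label{splitting}For $k\geq1$ there is a homeomorphism $\|B^n\|\cong\|B\|\times\Delta_n$ over $\|B\|$, natural in $B$ and in $[n]$.\end{lem}

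\begin{proof}A point of $\|B^n\|$ is represented by an element of $B^n$ with barycentric coordinates in each variable. In the first $k$ variables, these put a weight on each position of the word, with total weight $1$ for each letter. The total weights of the $n+1$ segments, divided by $k$, give a point of $\Delta_n$. This defines a natural continuous map $\|B^n\|\to\|B\|\times\Delta_n$.

Both sides preserve colimits in $B$, so we may assume that $B$ is representable and classifies a word $w$. The last variable then splits off as a factor of both sides and may be ignored. The nondegenerate elements of $B^n$ arise from $w$ by deleting and repeating positions and inserting $n$ bars, in such a way that copies of the same position are separated by bars. They are finite in number, so $\|B^n\|$ is compact and it suffices to prove bijectivity.

A point of $\|B\|\times\Delta_n$ amounts to weights on the positions of $w$ together with numbers $0\leq t_1\leq\cdots\leq t_n\leq k$. Lay the positions end to end in $[0,k]$, as intervals whose lengths are the weights. Cut and place a bar at each $t_l$, and discard the pieces of length zero. The result is the unique nondegenerate element with strictly positive weights over the given point.\end{proof}

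\begin{prp}\label{criteria}Each of the following conditions implies that $\LL$ is fibrewise $\delta$-reductive.
\begin{itemize}
\item[(a)]$\LL$ is strongly $\delta$-reductive, and realization preserves the pullbacks of \textup{(\ref{basechange})}, i.e.\ $|B^n|\cong|B|\times_{|A|}|A^n|$ via the canonical map.
\item[(b)]$\Tot$ takes objectwise weak equivalences to weak equivalences.
\end{itemize}\end{prp}

\begin{proof}(a) Since $\Tot$ preserves pullbacks, $\Tot|B^\bullet|\to|B|$ is a pullback of the map $\Tot|A^\bullet|\to|A|$.

(b) The maps $B^n\to B$ are weak equivalences by Lemma \ref{splitting}; for $k=0$ they are isomorphisms. By Lemma \ref{real}, the map from $|B^\bullet|$ to the constant object $|B|$ is an objectwise weak equivalence. Its totalization is $\eps$.\end{proof}

\begin{exms}\label{examples}The theorem applies in the two cases for which it is used in \cite{BB}.\vspace{1ex}

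(a) \emph{Compactly generated spaces, with $\delta^n=\Delta_n$.} For $k=0$ the map $\eps$ is an isomorphism. For $k\geq1$, Lemma \ref{splitting} identifies it with the projection $|B|\times\Tot\delta\to|B|$. The space $\Tot\delta$ of cosimplicial self-maps of $\delta$ contracts linearly to the identity, because the cosimplicial operators are affine. We recover \cite[Theorem 9.1]{MS}.\vspace{1ex}

(b) \emph{Chain complexes over a commutative ring, with the projective model structure and any $\delta$.} The matching maps of a cosimplicial module are surjective \cite[X.4.9]{BK}, so every cosimplicial chain complex is Reedy fibrant. By (\ref{sss}i), $\Tot$ is a right Quillen functor, and hence condition (\ref{criteria}b) holds. For $m=2$ and the normalized chains on $\Delta[n]$, we obtain the $E_2$-operad which acts on Hochschild cochains in \cite[Theorem 3.12]{BB}.\end{exms}

\section{\label{counter}Strong reductivity does not suffice}

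\subsection{Reflexive relations}\label{rel}Let $\Rel$ be the category of sets with a reflexive relation, written $x\to y$, and relation-preserving maps. It is complete, cocomplete and cartesian closed. Limits and colimits are formed on underlying sets, the relation on a colimit is the union of the images of the given relations, and the elements of an internal hom are the morphisms.

Declare every map a cofibration. A map is a weak equivalence if its source and target are both empty or both non-empty. It is a fibration if it is invertible or has empty source. The trivial fibrations are then the isomorphisms. A map with non-empty source is a trivial cofibration and any other map is a fibration, which gives functorial factorizations. The only trivial cofibration admitting a commutative square to a map with empty source is the identity of $\emptyset$, which gives the lifting axiom. The retract and two-out-of-three axioms are clear.

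Let $X\to X'$ be a weak equivalence and $Y\to Y'$ any map. If the target $X'\times Y'$ of their pushout-product is non-empty, then so is $X\times Y'$, and hence so is its source. As the unit is cofibrant, $\Rel$ is a monoidal model category.

\subsection{A standard system of simplices}\label{relsss}Let $\delta^n$ be the set $\{0,\dots,n\}$ with the relation $\leq$. Conditions (\ref{sss}i) and (\ref{sss}ii) are evident. The underlying cosimplicial set of $\delta$ is $\Delta([0],-)$, and each instance $i\leq j$ of the relation is an image of $0\leq1$ in $\delta^1$. So, for a simplicial object $X$ of $\Rel$, the underlying set of $X\otimes_\Delta\delta$ is $X_0$, and $x\to y$ holds exactly when $x=d_1z$ and $y=d_0z'$ for some $z\to z'$ in $X_1$. This functor preserves finite products, which gives (\ref{sss}iii).

\begin{prp}\label{false}For this $\delta$, the operad $\LL$ is strongly $\delta$-reductive, but $\Coend_{\LL_m}(\delta)$ is not an $E_m$-operad for $m=1,2$.\end{prp}

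\begin{proof}Let $1\leq m\leq\infty$, with $\LL_\infty=\LL$. As in (\ref{relsss}), the underlying set of $\xi_k(\LL_m)^n$ is $\LL_m(0,\dots,0;n)$. We have $x\to y$ exactly when some $z\in\LL_m(1,\dots,1;n)$ gives $x$ on keeping the first occurrence of each letter, and $y$ on keeping the second.

A cosimplicial map $\delta\to X$ amounts to an element $\sg\in X^0$ with $d^1\sg\to d^0\sg$ in $X^1$. For $X=\xi_k(\LL_m)$, the element $\sg$ is a word containing each letter once. Its two cofaces are the words $\sg|$ and $|\sg$, and the only possible $z$ is $\sg|\sg$.

For $m=\infty$ this word is always available, so $\eps:\Tot|A^\bullet|\to|A|$ is bijective. The maps $|A^n|\to|A|$ are surjective too. Surjections are weak equivalences and are stable under pullback, so $\LL$ is strongly $\delta$-reductive.

On the other hand, the words $12|12$ and $21|21$ have complexity $3$. Therefore $\Coend_{\LL_m}(\delta)(2)$ is empty for $m=1,2$. An $E_m$-operad in $\Rel$ with $m\geq1$ is non-empty in arity two.\end{proof}

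\begin{rmk}The step which fails in the proof of \cite[Theorem 3.8]{BB} is the claim that the cells of $\xi_k(\LL)^n$ are pullbacks of the cells of $\xi_k(\LL)^0$. This is an instance of the condition on realization in (\ref{criteria}a). Take the cell $B\subset A$ of words $1\cdots12\cdots2$. In $\Rel$, the elements $(12|)$ and $(|12)$ are related in $|B|\times_{|A|}|A^1|$ but not in $|B^1|$. The claim fails for normalized chains as well, since $(2|1)-(|21)$ lies in the pullback but not in $|B^1|$. There the conclusion nevertheless holds, by (\ref{examples}b).\end{rmk}

\end{document}
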